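\documentclass[10pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dft}{\operatorname{def}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

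\title[Maximal regularity for moving heterostructures]
{The exact range of maximal parabolic regularity for moving heterostructures
and moving mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $2<q\le s<\infty$ for which a non-autonomous
parabolic system in divergence form has maximal regularity in
$L^s(J;H^{1,q})$. The coefficients may jump in space and time, the Dirichlet
part may move, and material interfaces may collide and change their topology.
Under a finiteness condition, which holds for instance for semialgebraic data,
self-similar solutions of blow-ups are the only obstruction. An application to
strongly coupled quasilinear systems is given.
\end{abstract}

\maketitle

\section{Introduction}

Divergence operators with discontinuous real coefficients and mixed boundary
conditions have maximal parabolic regularity on the distribution spaces
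$H^{-1,q}$. Haller-Dintelmann and Rehberg \cite{HR} proved this for a range of
$q\ge2$. All $q\ge 2$ were reached in \cite{ABHR}, and systems are treated in
\cite{Eg}. These theorems do not identify the domain of the operator. For
quasilinear equations one wants more, namely that the gradient of the solution
lies in $L^s(J;L^q)$ with $d/q+2/s<1$. In \cite{HR} this is secured by a
hypothesis, Assumption~6.3 there, which in three dimensions has been verified
for a list of model constellations, see \cite{Da,MERS,DKR}.

Much less is known if the heterostructure moves. Consider
\begin{equation}\label{e-problem}
\left\{\begin{aligned}
 \partial_tu-\nabla\cdot\mu(t,x)\nabla u&=f-\nabla\cdot F
      &&\text{in } J\times\Omega,\quad J=\left]T_0,T\right[,\\
 u&=0&&\text{on } D(t)\text{ and for }t=T_0,\\
 (\mu\nabla u-F)\,n&=0&&\text{on }\partial\Omega\setminus D(t).
\end{aligned}\right.
\end{equation}
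A travelling jump of $\mu$ makes the elliptic operator discontinuous in norm at
every instant, so the usual perturbation of the autonomous theory is not
available. For measurable $\mu$ one has maximal regularity if $q$ and $s$ are
close to $2$, by Gr\"oger \cite{Gr} and Disser, ter Elst and Rehberg
\cite{DER}. This cannot be improved in general \cite{BMV}. Larger exponents
are known for coefficients which are locally close to a laminate
\cite{DK,DX}. Choi, Dong and Li \cite{CDL1,CDL2} obtained them for moving
Dirichlet parts on almost flat boundaries. For domains which change their
topology, the $L^2$ theory is recent \cite{OR}. We know of no result that
gives the admissible exponents for moving structures with edges, vertices,
collisions and changes of topology.

The main result of this paper, Theorem~\ref{t-main}, gives these exponents in
the whole region $2<q\le s<\infty$, for complex systems in any dimension
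$d\ge2$. We assume that the data are \emph{tame}: around each point they are
almost self-similar at all but boundedly many scales. This is true for
semialgebraic data, for structures built from moving convex bodies, and for
their $C^1$ deformations. We magnify the data parabolically around arbitrary
sequences of points and retain the self-similar limits. Such a limit depends on
a certain number $k$ of space variables. It is either stationary ($\tau=0$) or
transient ($\tau=2$). Then \eqref{e-problem} has maximal regularity in
$L^s(J;H^{1,q})$ \emph{if and only if}
\begin{equation}\label{e-cond}
 \Re\lambda>1-\frac kq-\frac\tau s
\end{equation}
for the degree of homogeneity $\lambda$ of every singular solution of each of
these limits.

For real scalar equations many limits turn out to be harmless. Maximal
regularity holds for some $q=s>3$ exactly if all stationary edges have
exponents above $1/3$. It holds for some $q>3$ and all $s\ge q$ exactly if, in
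addition, transient events along lines and along planes have exponents above
$1/3$ and $2/3$, respectively (Corollary~\ref{c-scalar}). In particular, the
generic birth, merging and pinching of inclusions in $\R^3$ are admissible for
every contrast of the materials. A collapsing layer, on the other hand, can
destroy maximal regularity although all frozen operators are regular for every
$q$. Our second result is local well-posedness for strongly coupled
quasilinear systems with quadratic gradient terms on such structures
(Theorem~\ref{t-quasi}).

Let us describe the ideas and their origin. For stationary polyhedra,
conditions of the type \eqref{e-cond} are familiar from the theory of corner
singularities \cite{Ko,Da,MR}, and the threshold $1/3$ occurs in \cite{MERS}.
Valette \cite{Va} used tangent cones to obtain some $q>2$ for elliptic problems
on subanalytic domains. Corner theory needs charts onto model cones, which our
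data do not possess. We use instead the dimension reduction of geometric
measure theory, in the parabolic form of White \cite{Wh}. The definition of
tameness is modelled on the finite number of bad scales in the quantitative
stratification of Cheeger and Naber \cite{CN}. We combine this with the level
set method of Caffarelli and Peral \cite{CP}, see also \cite{Sh}. The point is
that this method tolerates a bounded number of scales, depending on the
location, at which no comparison problem is available. Weights in time then
give the mixed norms. For the necessity of \eqref{e-cond} we use an eigenvector
of the adjoint of the dilation semigroup.

Sections~\ref{s-not} and \ref{s-prel} contain the setting and the $L^2$
theory. Singular solutions are studied in Section~\ref{s-sing}. The two results
are proved in Sections~\ref{s-main} and \ref{s-quasi}. Examples follow in
Section~\ref{s-ex}, and Section~\ref{s-rem} says what remains open.

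\section{Notation and general assumptions}\label{s-not}

Let $d\ge2$ and $m\ge1$. For $z=(t,x)\in\R^{1+d}$ we put
$|z|=\max\{|t|^{1/2},|x_1|,\dots,|x_d|\}$ and $\delta_rz=(r^2t,rx)$. A
\emph{cube} of radius $r$ is a set
\[
 Q=Q(z,r)=\{z':|z'-z|<r\}=\left]t-r^2,t+r^2\right[\times B(x,r).
\]
We write $\theta Q=Q(z,\theta r)$, similarly $\theta B$, and $Q_r=Q(0,r)$. Up
to a null set, $Q$ splits into $2^{d+2}$ cubes of radius $r/2$. Repeating this
gives the \emph{dyadic subcubes} $Q'$ of $Q$. They satisfy
$\theta Q'\subseteq\theta Q$ for $\theta\ge1$. The norm of $L^s_t(L^q_x)$ is
$\|\cdot\|_{s,q}$. The same norm on $Q$, formed with normalized measures, is
$[\,\cdot\,]_{s,q;Q}$, and $[\,\cdot\,]_{q;Q}=[\,\cdot\,]_{q,q;Q}$. The letter
$c$ is a generic constant. A number $L\ge1$ is fixed throughout.

\begin{definition}\label{d-conf}
A \emph{configuration of range} $R\in[1,\infty]$ is a triple
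$\cC=(\Omega,D,\mu)$ with the following properties.
\begin{itemize}
\item[a)] $\Omega\subseteq\R^d$ is open. For each $x\in\partial\Omega$ there is
an $L$-bi-Lipschitz map $\phi:B(0,R)\to\R^d$ with $\phi(0)=x$ and
$\phi^{-1}(\Omega)=B(0,R)\cap\{y_d<0\}$.
\item[b)] $D\subseteq\R\times\overline\Omega$ is closed. Its sections satisfy,
for $x\in D(t)$, $r<R$ and $t'\in\R$,
\[
 \mathcal H^{d-1}_\infty\bigl(D(t)\cap\overline{B(x,r)}\bigr)\ge r^{d-1}/L,
 \qquad \dist(x,D(t'))\le L|t-t'|^{1/2},
\]
where $\mathcal H^{d-1}_\infty$ is the Hausdorff content.
\item[c)] $\mu:\R^{1+d}\to\mathcal L(\C^{m\times d})$ is measurable and vanishes
outside $\R\times\Omega$. On $\R\times\Omega$ one has $|\mu|\le L$ and
$\Re\mu\xi\cdot\overline\xi\ge|\xi|^2/L$.
\end{itemize}
\end{definition}

After a dilation, Gr\"oger's regular sets, as used in \cite{HR}, satisfy a) and
b) with $D=\R\times(\partial\Omega\setminus\Gamma)$. The set $D$ may be empty.
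It may also enter $\Omega$, so that Dirichlet problems on non-cylindrical
domains are included.

Put $\rho_D(t,x)=\min\{1,\dist(x,D(t))\}$. This function is Lipschitz for the
parabolic distance and vanishes exactly on $D$. With
$\|g\|_*=\int|g|e^{-|z|}\dd z$ we define the distance
\[
 \|\cC-\cC'\|_*=\|\mu-\mu'\|_*+\|\rho_D-\rho_{D'}\|_* .
\]
By $\cC_j\to\cC$ we mean that $\|\cC_j-\cC\|_*\to0$ \emph{and} that the ranges
of the $\cC_j$ tend to infinity. The rescaled configuration
\[
 \cC_{z,r}=\bigl((\Omega-x)/r,\ \delta_{1/r}(D-z),\ \mu(z+\delta_r\,\cdot\,)\bigr)
\]
has range $R/r$ and depends continuously on $(\cC,z,r)$. The \emph{defect}
\[
 \dft(\cC)=\max_{1/2\le\theta\le1}\|\cC-\cC_{0,\theta}\|_*
\]
is continuous in $\cC$. It vanishes exactly if $\cC$ is \emph{self-similar},
i.e.\ $\cC_{0,\theta}=\cC$ for all $\theta>0$.

\begin{definition}\label{d-tame}
$\cC$ is \emph{tame} if the following holds.
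\begin{itemize}
\item[(T1)] The functions $\mu(z+\delta_r\,\cdot\,)$, $z\in\R^{1+d}$, $r\le1$,
form a relatively compact set for $\|\cdot\|_*$.
\item[(T2)] For each $\epsilon>0$ there is an $N$ such that, for every $z$ and
all radii $r_i\le1$ with $r_{i+1}\le r_i/2$, one has
$\dft(\cC_{z,r_i})>\epsilon$ for at most $N$ indices $i$.
\end{itemize}
\end{definition}

Sufficient conditions are given in Proposition~\ref{p-tame}.

We denote by $H^{1,q}_{D(t)}$ the closure of
$C_c^\infty(\R^d\setminus D(t))|_\Omega$ in $H^{1,q}=H^{1,q}(\Omega;\C^m)$.
Functions on $\Omega$, and their gradients taken in $\Omega$, are extended by
zero. Let $U\subseteq\R^{1+d}$ be open. We call $u$ a \emph{solution in $U$
with data $(f,F)$} if two conditions hold. First, for all
$\eta\in C_c^\infty(U)$ one has $\eta u\in L^2(\R;H^{1,2})$ and
$(\eta u)(t)\in H^{1,2}_{D(t)}$ for almost all $t$. Secondly,
\begin{equation}\label{e-weak}
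 \int_{\R\times\Omega}\bigl(-u\cdot\overline{\partial_t\varphi}
 +(\mu\nabla u-F)\cdot\overline{\nabla\varphi}-f\cdot\overline\varphi\bigr)\dd z=0,
 \qquad\varphi\in C_c^\infty(U\setminus D).
\end{equation}
If $f=0$ and $F=0$, we speak of a \emph{null solution}. A \emph{solution of
\eqref{e-problem}} is a function $u\in L^2(J;H^{1,2})$ which is a solution in
$\left]-\infty,T\right[\times\R^d$ when $u$, $f$, $F$ are extended by zero to
$t\le T_0$.

\section{Preliminaries}\label{s-prel}

This section provides the $L^2$ theory and its stability under convergence of
configurations. Tameness is not needed here. The constants depend on the
configuration only through $d$, $m$ and $L$.

By mollification we obtain smooth functions $0\le\chi_\epsilon\le1$ which
vanish near $D$, equal $1$ on $\{\rho_D\ge\epsilon\}$ and satisfy
$|\nabla\chi_\epsilon|^2+|\partial_t\chi_\epsilon|\le c\epsilon^{-2}$.

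\begin{lemma}\label{l-hardy}
There is $\kappa\ge2$ such that the following holds for $q\ge2$, for
$v\in H^{1,q}$ with bounded support, and for $B=B(x,r)$ with $\kappa r\le R$.
\begin{enumerate}
\item $v|_{\Omega\cap B}$ has an extension $\tilde v\in H^{1,q}(B)$ with
$\|\tilde v\|_{L^q(B)}\le c\|v\|_{L^q(\kappa B)}$ and
$\|\nabla\tilde v\|_{L^q(B)}\le c\|\nabla v\|_{L^q(\kappa B)}$. The extension
does not depend on $q$.
\item Let $v\in H^{1,2}_{D(t)}$. If $D(t)$ meets $\frac12B$, then
$\|v\|_{L^q(B)}\le cr\|\nabla v\|_{L^q(\kappa B)}$. Moreover, with
$\rho=\rho_D(t,\cdot)$ and small $\epsilon$,
\begin{equation}\label{e-hardy}
 \|v\|_{L^q(\{\rho<\epsilon\})}\le
 c\epsilon\|\nabla v\|_{L^q(\{0<\rho<c\epsilon\})}.
\end{equation}
\item If $\liminf_{\epsilon\to0}\epsilon^{-1}\|v\|_{L^q(\{\rho<\epsilon\})}<\infty$,
then $v\in H^{1,q}_{D(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) If $B$ meets $\partial\Omega$, reflect in a chart. Otherwise there is
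nothing to do.

ii) By b), $D(t)\cap B$ contains a compact set whose capacity relative to $2B$
is at least $r^{d-2}/c$. The capacitary Poincar\'e inequality
\cite[Ch.~5 and 8]{AH} gives
$\|\tilde v\|_{L^2(B)}\le cr\|\nabla\tilde v\|_{L^2(B)}$, first for smooth $v$
vanishing near $D(t)$ and then by density. This bounds the mean of $\tilde v$,
and the ordinary Poincar\'e inequality gives the estimate in $L^q$. For
\eqref{e-hardy}, cover $\{\rho<\epsilon\}$ with bounded overlap by sets
$B(x,2\epsilon)$, $x\in D(t)$, and note that $\nabla v=0$ a.e.\ on $D(t)$.

iii) By i), restrictions of smooth functions approximate $v$ in $H^{1,q}$.
Hence $\chi_\epsilon(t,\cdot)v\in H^{1,q}_{D(t)}$. Along a sequence
$\epsilon\to0$ these functions are bounded in $H^{1,q}$ and tend to $v$ in
$L^q$.
\end{proof}

\begin{lemma}\label{l-energy}
If $u$ is a solution in $U$ with data in $L^2$, then for real
$\eta\in C_c^\infty(U)$
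\begin{equation}\label{e-energy}
 \Re\int(\mu\nabla u-F)\cdot\overline{\nabla(\eta^2u)}
 =\int|u|^2\eta\,\partial_t\eta+\Re\int\eta^2f\cdot\overline u .
\end{equation}
In particular, null solutions satisfy Caccioppoli's inequality
$\int\eta^2|\nabla u|^2\le c\int|u|^2(|\nabla\eta|^2+|\eta\partial_t\eta|)$.
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(U\setminus D)$ the function $\zeta u$ lies in
$L^2(\R;H^{1,2})$, and by \eqref{e-weak} its time derivative lies in
$L^2(\R;(H^{1,2})^*)$. So, if $\eta$ vanishes near $D$, then \eqref{e-energy}
is the usual chain rule in a Gelfand triple. In general we apply this to
$\eta\chi_\epsilon$. By \eqref{e-hardy} and dominated convergence,
$\epsilon^{-2}\int_{\{\rho_D<\epsilon\}}|\eta u|^2\to0$. Hence the terms
containing derivatives of $\chi_\epsilon$ tend to zero. The other terms
converge to those in \eqref{e-energy}, since $u$ and $\nabla u$ vanish a.e.\
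on $D$.
\end{proof}

From now on, $p=2(d+2)/(d+4)$.

\begin{proposition}\label{p-lions}
For $f\in L^p(J\times\Omega)$ and $F\in L^2(J\times\Omega)$ problem
\eqref{e-problem} has exactly one solution. With a constant depending also on
an upper bound for $|J|$,
\begin{equation}\label{e-lions}
 \|u\|_{\infty,2}+\|\nabla u\|_{2,2}\le c\bigl(\|F\|_{2,2}+\|f\|_{p,p}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let first $f\in L^2\cap L^p$. After the substitution $u\mapsto e^{-t}u$, the
sesquilinear form in \eqref{e-weak}, integrated over $J\times\Omega$, is
coercive on the test functions for the norm of $L^2(J;H^{1,2})$. Lions'
representation theorem \cite[Ch.~III]{Li} gives a solution in the closure of
the test functions. For any solution, \eqref{e-energy} extends to
$\eta=\eta(t)$ and yields, for almost all $t$,
\[
 \tfrac12\|u(t)\|_{L^2}^2+\Re\int_{T_0}^t\!\int_\Omega(\mu\nabla u-F)\cdot
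 \overline{\nabla u}=\Re\int_{T_0}^t\!\int_\Omega f\cdot\overline u .
\]
Lemma~\ref{l-hardy}~i) and the Gagliardo--Nirenberg inequality give
$\|v\|_{L^{p'}}^{p'}\le c\|v\|_{H^{1,2}}^2\|v\|_{L^2}^{4/d}$. Thus
$\|u\|_{p',p'}$ is bounded by $c$ times the left hand side of
\eqref{e-lions}. This proves \eqref{e-lions} and uniqueness. General $f$ are
reached by approximation.
\end{proof}

\begin{lemma}\label{l-poinc}
There is $K_0\ge2$ with the following property. Let $Q=Q(z,r)$, $K_0r\le R$,
and let $u$ be a solution in $K_0Q$. Then there is $b\in\C^m$, with $b=0$ if
$Q$ meets $D$, such that
\[
 [1_\Omega(u-b)]_{2;Q}\le cr\bigl([\nabla u]_{2;K_0Q}+[F]_{2;K_0Q}\bigr)
 +cr^2[f]_{1;K_0Q}.
\]
\end{lemma}

\begin{proof}
Write $Q=I\times B$. If $2Q$ meets $D$, then $D(t)$ meets $(2+3L)B$ for all
$t\in I$, and we apply Lemma~\ref{l-hardy}~ii) for each $t$. Otherwise we may
assume that $B$ meets $\Omega$, so that $|\Omega\cap\frac32B|\ge r^d/c$. Take
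$0\le\psi\in C_c^\infty(2B)$ with $\psi=1$ on $\frac32B$ and
$|\nabla\psi|\le c/r$. Put $b(t)=\int_\Omega u(t)\psi/\int_\Omega\psi$. By
\eqref{e-weak}, the oscillation of $b(t)$ on $I$ is bounded by the asserted
right hand side. The difference $u(t)-b(t)$ is estimated by
Lemma~\ref{l-hardy}~i) and Poincar\'e's inequality.
\end{proof}

We fix $K=5K_0$ for the rest of the paper.

\begin{lemma}\label{l-limit}
Let $\cC_j$ be configurations whose ranges tend to infinity and whose
coefficients converge for $\|\cdot\|_*$. Then a subsequence converges to a
configuration $(\Omega,D,\mu)$ of infinite range. The set $\Omega$ is empty,
or $\R^d$, or the image of a half space under a bi-Lipschitz homeomorphism of
$\R^d$. Along the subsequence, compact subsets of $\Omega$, of
$\R^d\setminus\overline\Omega$ and of $\R^{1+d}\setminus D$ eventually lie in
the corresponding sets for $\cC_j$.
\end{lemma}

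\begin{proof}
If $\dist(0,\partial\Omega_j)$ is unbounded, one obtains $\Omega=\emptyset$ or
$\Omega=\R^d$. Otherwise apply the Arzel\`a--Ascoli theorem to charts centered
at a bounded sequence of boundary points. The same theorem, applied to
$\rho_{D_j}$, shows that along a subsequence all sections $D_j(t)$ converge,
in the sense of Kuratowski, to the sections of a closed set $D$. If
$D_j(t)\ni x_j\to x$, then every open cover of $D(t)\cap\overline{B(x,r)}$
eventually covers $D_j(t)\cap\overline{B(x_j,r)}$. So the bound for the content
persists. The other conditions pass to the limit directly.
\end{proof}

\begin{lemma}\label{l-compact}
Let $\cC_j\to\cC$.
\begin{enumerate}
\item Let $u_j$ be solutions for $\cC_j$ in $U$ with the same data
$f,F\in L^2$. Let $u_j$ and $\nabla u_j$ be bounded in $L^2(U)$. Then, along a
subsequence, $u_j\to u$ in $L^2_{\rm loc}(U)$ and $\nabla u_j\to\nabla u$
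weakly, where $u$ is a solution for $\cC$ with these data. For null solutions,
$\nabla u_j\to\nabla u$ in $L^2_{\rm loc}(U)$.
\item Let $u_j$ be null solutions for $\cC_j$ in $Q_K$ whose gradients are
bounded in $L^2(Q_K)$. Then a subsequence of the gradients converges in
$L^2(Q_4)$ to the gradient of a null solution for $\cC$ in $Q_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Lemma~\ref{l-limit}, weak limits of $u_j$ and $\nabla u_j$ vanish outside
$\R\times\Omega$, have the form $u$, $\nabla u$, and satisfy \eqref{e-weak}. On
compact subsets of $U\cap(\R\times\Omega)\setminus D$ the $u_j$ converge
strongly by the Aubin--Lions lemma. Fix $\eta\in C_c^\infty(U)$. By
\eqref{e-hardy},
$\limsup_j\int_{\{\rho_D<\epsilon\}}|\eta u_j|^2\le c\epsilon^2$. The integral
of $|\eta u_j|^2$ over a thin neighborhood of $\R\times\partial\Omega$ is
uniformly small, because $\eta u_j$ is bounded in $L^2(\R;L^{p'})$, $p'>2$, and
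$|\partial\Omega|=0$. Hence $\eta u_j\to\eta u$ in $L^2$, and
$\int_{\{\rho_D<\epsilon\}}|\eta u|^2\le c\epsilon^2$. Fatou's lemma and
Lemma~\ref{l-hardy}~iii) give $(\eta u)(t)\in H^{1,2}_{D(t)}$ for almost all
$t$. So $u$ is a solution.

For null solutions, \eqref{e-energy} for $u_j$ and for $u$ shows that
$\Re\int\eta^2\mu_j\nabla u_j\cdot\overline{\nabla u_j}$ tends to
$\Re\int\eta^2\mu\nabla u\cdot\overline{\nabla u}$. Therefore
\[
 \Re\int\eta^2\mu_j(\nabla u_j-\nabla u)\cdot\overline{(\nabla u_j-\nabla u)}\to0 .
\]
Ellipticity and $(1-1_{\Omega_j})\nabla u\to0$ give the strong convergence.

ii) Subtract the constants which Lemma~\ref{l-poinc} provides for $Q_5$. This
gives null solutions in $Q_5$ to which i) applies.
\end{proof}

\section{Self-similar blow-ups and their singular solutions}\label{s-sing}

In this section we attach an exponent to each self-similar limit of the data
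and show that it is realized by a homogeneous solution.

Let $\cC$ be tame. A \emph{blow-up} of $\cC$ is a limit of a sequence
$\cC_{z_j,r_j}$ with arbitrary $z_j\in\R^{1+d}$ and $r_j\to0$. By (T1) and
Lemma~\ref{l-limit}, every such sequence has a convergent subsequence. The set
of blow-ups is invariant under rescaling, and a diagonal argument shows that it
is compact. In particular, it contains the blow-ups of its elements. These
elements are tame: (T1) follows from the compactness, and (T2) passes to the
limit since the defect is continuous. We write $\fK$ for the compact set of
self-similar blow-ups of $\cC$.

Let $\cK\in\fK$, and let $V\subseteq\R^d$ be the largest linear subspace of
translations leaving $\cK$ invariant. Put $k=d-\dim V$. If $\cK$ is invariant
under all time translations, we call it \emph{stationary} and put $\tau=0$,
$\Sigma=\R\times V$. Otherwise we call it \emph{transient} and put $\tau=2$,
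$\Sigma=\{0\}\times V$. Invariances pass to limits, so $k$ and $\tau$ are lower
semicontinuous on $\fK$.

\begin{definition}
Let $\Re\lambda<1$. A \emph{singular solution of degree $\lambda$} of $\cK$ is
a null solution in $Q_1$ whose gradient is the restriction of a function
$G\ne0$ on $\R^{1+d}$ with
\[
 G\circ\delta_\theta=\theta^{\lambda-1}G\quad(\theta>0),\qquad
 G(\cdot+h)=G\quad(h\in\Sigma).
\]
\end{definition}

\begin{remark}\label{r-low}
If $k=0$, there is no singular solution. Indeed, $\Omega$ would be $\R^d$, $D$
would be empty, and $\mu G$ would not depend on $x$. Then $\partial_tu=0$, and
$G$ would be constant.

Let $\cK$ be stationary and $u$ a singular solution. On
$(\R\times\Omega)\setminus D$ the derivatives $\partial_vu=Gv$, $v\in V$, and
$\partial_tu=\nabla\cdot\mu G$ are independent of $t$ and have vanishing
gradient. They are also homogeneous of nonzero degree, so they vanish. Thus $u$
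solves the elliptic problem on the $k$-dimensional cross-section, as in
classical corner theory. For $k=1$ the coefficient is constant on each half
line and $u$ is affine there. So stationary blow-ups with $k=1$ have no
singular solution either.
\end{remark}

Let $X$ be the closure in $L^2(Q_1)$ of the square integrable gradients of null
solutions for $\cK$ in $Q_1$. The operators $T_\theta G=G\circ\delta_\theta$,
$0<\theta\le1$, form a strongly continuous multiplicative semigroup on $X$, and
$[T_\theta G]_{2;Q_1}=[G]_{2;Q_\theta}$. We define
\[
 \gamma(\cK)=\max\Bigl\{0,\ \lim_{\theta\to0}\frac{\log\|T_\theta\|}{\log(1/\theta)}\Bigr\}.
\]
By submultiplicativity the limit exists and equals the infimum over
$\theta<1$.

\begin{proposition}\label{p-spec}
\begin{enumerate}
\item Every singular solution of $\cK$ satisfies $1-\Re\lambda\le\gamma(\cK)$.
\item If $\gamma=\gamma(\cK)>0$, then there is a singular solution with
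$1-\Re\lambda=\gamma$. Moreover, there is $0\ne\ell\in X^*$ with
$|\ell(T_\theta G)|=\theta^{-\gamma}|\ell(G)|$ for all $G\in X$, $\theta\le1$.
\item $\gamma$ is upper semicontinuous on $\fK$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The gradient is an eigenvector of $T_\theta$ with eigenvalue
$\theta^{\lambda-1}$.

ii) By Lemma~\ref{l-compact}~ii), applied to the constant sequence $\cK$, the
operator $T_{1/K}$ is compact and its range consists of gradients of null
solutions. Its spectral radius is $K^\gamma$. So it has an eigenvalue of this
modulus. The eigenspace is finite-dimensional and invariant under the
semigroup. Hence it contains some $G=\nabla u\ne0$ with
$T_\theta G=\theta^{\lambda-1}G$ for all $\theta$, where $1-\Re\lambda=\gamma$.
The same argument for the adjoint semigroup gives $\ell$.

Extend $G$ by homogeneity. It remains to prove its invariance along $\Sigma$.
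For $h\in\Sigma$ with $|h|\le1/8$, the function $u(\cdot+h)-u$ is a null
solution in $Q_{3/4}$, and we claim that its $L^2$ norm there is at most
$c|h|$. For spatial $h$ this follows from $\nabla u\in L^2$. If $\cK$ is
stationary, let $v=\eta u$, where $\eta\in C_c^\infty(Q_1)$ equals $1$ on
$Q_{7/8}$, and let $Y=H^{1,2}_{D(0)}$. Then
\[
 \|v(\cdot+a)-v\|^2_{L^2(\R;L^2)}\le
 2|a|\,\|\partial_tv\|_{L^2(\R;Y^*)}\|v\|_{L^2(\R;Y)},
\]
which is the claim for $h=(a,0)$. By Caccioppoli's inequality,
$W=G(\cdot+\delta_\theta h)-G$ satisfies $\|W\|_{L^2(Q_{1/2})}\le c\theta$. As
$W$ is the gradient of a null solution, self-similarity gives
\[
 \theta^{-\gamma}\|G(\cdot+h)-G\|_{L^2(Q_{1/2})}
 =\|W\circ\delta_\theta\|_{L^2(Q_{1/2})}\le c\,\theta\|T_\theta\| .
\]
Since $\theta^{1+\gamma}\|T_\theta\|\to0$, we get $G(\cdot+h)=G$ on $Q_{1/2}$.
By homogeneity this holds everywhere and for all $h\in\Sigma$.

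iii) Let $\cK_j\to\cK$, with semigroups $T^j_\theta$. Let $G_j$ be gradients of
null solutions for $\cK_j$, of norm one in $L^2(Q_1)$. By
Lemma~\ref{l-compact}~ii), a subsequence of $T^j_{1/K}G_j$ converges in
$L^2(Q_1)$ to an element of $X$ of norm at most $c$. Hence
$\limsup_j\|T^j_{\theta/K}\|\le c\|T_\theta\|$, and
\[
 \limsup_j\gamma(\cK_j)\le\max\bigl\{0,\log(c\|T_\theta\|)/\log(K/\theta)\bigr\}.
\]
Now let $\theta\to0$.
\end{proof}

\section{Maximal parabolic regularity}\label{s-main}

We come to the main result. It is proved under the following hypothesis.

\begin{assumption}\label{a-main}
$\cC=(\Omega,D,\mu)$ is a tame configuration and $\Omega$ is bounded.
\end{assumption}

\begin{definition}\label{d-mr}
$\cC$ has \emph{maximal $L^s(H^{1,q})$ regularity} if there is $c$ such that,
for all intervals $J$ with $|J|\le1$ and all $f,F\in L^s(J;L^q)$, the solution
of \eqref{e-problem} satisfies
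\[
 \|u\|_{L^s(J;H^{1,q})}\le c\bigl(\|f\|_{s,q}+\|F\|_{s,q}\bigr).
\]
\end{definition}

\begin{remark}\label{r-mr}
By Lemma~\ref{l-hardy} one then has $u(t)\in H^{1,q}_{D(t)}$ for almost all
$t$. By the Hahn--Banach theorem, every element of $L^s(J;(H^{1,q'})^*)$ is
represented by a pair $(f,F)$ of comparable norm. This covers surface densities
and inhomogeneous Neumann data. If $D(t)$ is constant, the definition says that
$\partial_t-\nabla\cdot\mu\nabla$ maps
$\{u\in W^{1,s}(J;H^{-1,q}_D)\cap L^s(J;H^{1,q}_D):u(T_0)=0\}$ isomorphically
onto $L^s(J;H^{-1,q}_D)$, uniformly in $J$. Here $H^{-1,q}_D$ is the anti-dual
of $H^{1,q'}_D$. This is the notion of \cite{Gr,DER}.
\end{remark}

\begin{theorem}\label{t-main}
Let Assumption~\ref{a-main} hold and let $2<q\le s<\infty$. The following are
equivalent.
\begin{enumerate}
\item $\cC$ has maximal $L^s(H^{1,q})$ regularity.
\item Every singular solution of every $\cK\in\fK$ satisfies
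$\Re\lambda>1-k/q-\tau/s$.
\item Every singular solution $u$ of every $\cK\in\fK$ satisfies
$[\nabla u]_{s,q;Q_{1/2}}<\infty$.
\end{enumerate}
The pairs $(q,s)$ with these properties form a relatively open subset of
$\{2<q\le s<\infty\}$.
\end{theorem}

We call a pair with $2<q\le s<\infty$ \emph{admissible} if it satisfies ii).
Put $\beta=k/q+\tau/s$. By Proposition~\ref{p-spec}, admissibility means that
$\gamma/\beta<1$ on $\fK$. If $\beta=0$, then $\gamma=0$ by
Remark~\ref{r-low}, and the quotient is read as $0$. Now $\beta$ is lower
semicontinuous and takes finitely many values. So $\gamma/\beta$ is upper
semicontinuous and attains its maximum on $\fK$. This shows that admissibility
is an open condition. In particular, for each admissible $(q,s)$ there is an
admissible $(q_1,s_1)$ with
\begin{equation}\label{e-pairs}
 q_1>q,\qquad s_1/q_1>s/q .
\end{equation}

\subsection{Auxiliaries}
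Let $2<q\le s<\infty$ and let $(q_1,s_1)$ satisfy \eqref{e-pairs}. We first
express the mixed norm by weights. Put $a=(s_1/q_1)'$ and choose
$a<a_1<(s/q)'$. For $\psi\ge0$ of norm one in $L^{(s/q)'}(\R)$ let
\[
 w=(M\psi^{a_1})^{1/a_1},\qquad\dd\nu=w(t)\,\dd t\,\dd x,
\]
where $M$ is the Hardy--Littlewood operator. Below, $\nu$ is any of these
measures, and no constant depends on $\psi$. We have $\psi\le w$ and
$\|w\|_{L^{(s/q)'}}\le c$, so that
\begin{equation}\label{e-dual}
 \|g\|_{s,q}^q\le\sup_\nu\int|g|^q\dd\nu\le c\|g\|_{s,q}^q .
\end{equation}
By the theorem of Coifman and Rochberg \cite{CR}, $w^a$ is an $A_1$ weight:
the mean of $w^a$ over any interval is at most $c$ times its essential infimum
there. Thus $\nu$ is doubling, and the maximal operator $\cM$ over cubes is
bounded on $L^b(\nu)$ for all $b>1$. H\"older's inequality gives, for every
cube $Q$,
\begin{equation}\label{e-weight}
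 \int_Q|g|^{q_1}\dd\nu\le c\,[g]^{q_1}_{s_1,q_1;Q}\,\nu(Q),\qquad
 \nu(P)\le c\Bigl(\frac{|P|}{|Q|}\Bigr)^{q_1/s_1}\nu(Q)\quad(P\subseteq Q).
\end{equation}

For a given function $g\ge0$ put $E(Q)=[g]_{2;KQ}$. If $E(Q)\le\alpha$, let
$\cS(Q,\alpha)$ be the family of maximal dyadic subcubes $Q'$ of $Q$ with
$E(Q')>\alpha$, and let $S(Q,\alpha)$ be their union. Comparison with the
parent cube and Lebesgue's differentiation theorem give, with
$c_0=2^{(d+2)/2}$,
\begin{equation}\label{e-stop}
 E(Q')\le c_0\alpha\ \text{ for }Q'\in\cS(Q,\alpha),\qquad
 g\le\alpha\ \text{ a.e.\ on }Q\setminus S(Q,\alpha).
\end{equation}

\begin{lemma}\label{l-level}
Let $E(Q)\le\alpha$. Suppose that $g\le g_1+g_2$ on $2Q$, where
$[g_1]_{s_1,q_1;2Q}\le A\alpha$ and $[g_2]_{2;2Q}\le\epsilon\alpha$. Then, for
$\Lambda\ge\Lambda_0:=K^{(d+2)/2}$,
\[
 \nu\bigl(S(Q,\Lambda\alpha)\bigr)\le
 c\bigl((A/\Lambda)^{q_1}+\epsilon^{2q_1/s_1}\bigr)\nu(Q).
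\]
\end{lemma}

\begin{proof}
Let $Q'\in\cS(Q,\Lambda\alpha)$, and let $r'$, $r$ be the radii of $Q'$, $Q$.
From $E(Q')^2\le(r/r')^{d+2}\alpha^2$ we get $Kr'<r$, so $KQ'\subseteq2Q$.
Hence $S(Q,\Lambda\alpha)$ is covered by the two sets
$Q\cap\{\cM(1_{2Q}g_i^2)>(\Lambda\alpha/2)^2\}$. For $i=1$ use the boundedness
of $\cM$ on $L^{q_1/2}(\nu)$ and the first inequality in \eqref{e-weight}. For
$i=2$ the set has Lebesgue measure at most $c\epsilon^2|Q|$, and the second
inequality applies.
\end{proof}

\subsection{Core of the proof of Theorem \ref{t-main}}
We call a configuration \emph{$(q,s)$-regular} if the gradient of every null
solution, in any open set, is locally in $L^s(L^q)$. The first step transfers
this qualitative property from the self-similar limits to the configuration
itself, and makes it quantitative.

\begin{proposition}\label{p-transfer}
Let $\cC'$ be any tame configuration, let $Z\subseteq\R^{1+d}$, and let $(q,s)$,
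$(q_1,s_1)$ be as above. Suppose that all self-similar limits of sequences
$\cC'_{z_j,r_j}$ with $z_j\in Z$, $r_j\to0$ are $(q_1,s_1)$-regular. Then there
are $r_0>0$ and $c$ such that
\begin{equation}\label{e-rh}
 [\nabla u]_{s,q;Q}\le c\,[\nabla u]_{2;KQ}
\end{equation}
for all cubes $Q\subseteq Z$ of radius at most $r_0$ and all null solutions $u$
in $KQ$.
\end{proposition}

\begin{proof}
We use the preceding notation with $g=|\nabla u|$. A cube $Q\subseteq Z$ of
radius $r\le\epsilon$ is called \emph{$\epsilon$-good} if
$\dft(\cC'_{z,r})\le\epsilon$ for some $z\in Q$, and \emph{$\epsilon$-bad}
otherwise.

\emph{Step 1.} We claim that there are $\epsilon\in\left]0,1\right]$ and
$\Lambda_1$ with the following property. For each $\epsilon$-good $Q$, each
null solution in $KQ$, each positive $\alpha\ge E(Q)$ and each $\nu$ there is
$\Lambda\in[\Lambda_0,\Lambda_1]$ with
\begin{equation}\label{e-half}
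 (c_0\Lambda)^q\,\nu\bigl(S(Q,\Lambda\alpha)\bigr)\le\tfrac12\nu(Q).
\end{equation}
If not, there are counterexamples $Q^j,u_j,\alpha_j,\nu_j$ for $\epsilon=1/j$
and $\Lambda_1=j$. Rescale $Q^j$ to $Q_1$. Along a subsequence, the rescaled
configurations converge to a translate of one of the self-similar limits in the
hypothesis. By Lemma~\ref{l-compact}~ii) we may assume that the functions
$\nabla u_j/\alpha_j$, transported to $Q_K$, converge in $L^2(Q_4)$ to the
gradient of a null solution $v$ of this translate. By hypothesis,
$A=[\nabla v]_{s_1,q_1;Q_2}$ is finite. Apply Lemma~\ref{l-level} on $Q^j$,
taking for $g_1$ the function $\alpha_j|\nabla v|$, transported back. It bounds
the left hand side of \eqref{e-half} by
\[
 c\,\Lambda^q\bigl((A/\Lambda)^{q_1}+o(1)\bigr)\nu_j(Q^j),\qquad j\to\infty .
\]
As $q_1>q$, we get a contradiction by choosing first $\Lambda$ and then $j$
large.

\emph{Step 2.} Put $r_0=\epsilon$. Fix $Q$, $u$, $\nu$ and $\alpha>E(Q)$. We
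construct a tree of pairs $(Q',\alpha')$ with $\alpha'\ge E(Q')$, starting from
$(Q,\alpha)$.
\begin{itemize}
\item If $Q'$ is good, take $\Lambda$ from Step~1. The successors are the pairs
$(Q'',c_0\Lambda\alpha')$ with $Q''\in\cS(Q',\Lambda\alpha')$.
\item If $Q'$ is bad, the successors are the pairs $(Q'',c_0\alpha')$, where
$Q''$ runs through the $2^{d+2}$ dyadic children of $Q'$.
\end{itemize}
Call $(\alpha')^q\nu(Q')$ the mass of a pair. The successors of a good pair
together carry at most half of its mass. Those of a bad pair carry $c_0^q$
times its mass.

A finite chain in the tree contains at most $N$ bad cubes, with $N$ from (T2).
To see this, apply (T2) at a point of its last cube. Now divide the mass of
each pair by $(2c_0^q)^b$, where $b$ is the number of its bad proper ancestors.
The sum of these modified masses is at least halved from one generation to the
next. So the total mass of the $n$-th generation is at most
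$2^{-n}(2c_0^q)^N\alpha^q\nu(Q)$.

Since always $\alpha'\ge\alpha$, almost every point of $Q$ lies in only
finitely many cubes of the tree. The last of them is good, and
$g\le\Lambda_1\alpha'$ at this point by \eqref{e-stop}. Summation over the tree
yields
\[
 \int_Qg^q\dd\nu\le2\Lambda_1^q(2c_0^q)^N\alpha^q\nu(Q).
\]
We apply \eqref{e-dual} to $1_Qg$ and to $1_Q$, and let $\alpha\downarrow E(Q)$.
This gives \eqref{e-rh}.
\end{proof}

The second step is the dimension reduction.

\begin{proposition}\label{p-cones}
Every $\cK\in\fK$ is $(q,s)$-regular for every admissible pair $(q,s)$.
\end{proposition}

\begin{proof}
We use induction on $k+\tau$. If $k+\tau=0$, then either all null solutions
vanish, or they solve a parabolic system with constant coefficients in the
interior and are smooth. Let $k+\tau>0$, and let $\varrho(z)$ be the parabolic
distance from $z$ to $\Sigma$.

\emph{Away from $\Sigma$.} Put $Z=\{1/2\le\varrho\le2\}$. Let $\cK'$ be a
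self-similar limit of $\cK_{z_j,r_j}$ with $z_j=(t_j,x_j)\in Z$ and $r_j\to0$.
Then $\cK'\in\fK$, and $\cK'$ is invariant along $\Sigma$. We show that it has
a smaller value of $k+\tau$. After translations along $\Sigma$ we may assume
that $z_j\to(t,x)\notin\Sigma$, and that $t_j=0$ if $\cK$ is stationary. Since
$\cK$ is self-similar, $\cK_{z_j,r_j}$ is invariant under the maps
\[
 z\mapsto\delta_\theta z+\bigl((\theta^2-1)t_j/r_j^2,\ (\theta-1)x_j/r_j\bigr),
 \qquad\theta>0 .
\]
Let $\xi\in\R$. Along a subsequence one of two cases occurs.

If $|t_j|/r_j\to\infty$, then $\cK$ is transient. The choice
$\theta^2=1+\xi r_j^2/t_j$ shows that $\cK'$ is invariant under the translation
by $(\xi,0)$. So $\cK'$ is stationary.

If $t_j/r_j\to b\in\R$, then $t=0$ and $x\notin V$. The choice
$\theta=1+\xi r_j$ shows that $\cK'$ is invariant under the translation by
$(2\xi b,\xi x)$. Being self-similar, it is also invariant under
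$\delta_\theta(2\xi b/\theta,\xi x/\theta)=(2\xi b\theta,\xi x)$, and so under
the limit $(0,\xi x)$. Hence $k$ has decreased.

By induction, $\cK'$ is $(q_1,s_1)$-regular for an admissible pair with
\eqref{e-pairs}. Proposition~\ref{p-transfer} applies to $\cK$ and $Z$. We may
take $r_0$ to be a power of $2$ below $1/(8K)$. By self-similarity,
\eqref{e-rh} holds for all cubes $Q(z,r)$ with $r\le r_0\varrho(z)$. This
proves regularity away from $\Sigma$.

\emph{Near $\Sigma$.} By translation and dilation it suffices to consider a
null solution in $Q_2$ with $\nabla u\in L^2(Q_2)$, and to prove
$[\nabla u]_{s,q;Q_{1/2}}<\infty$. Choose $\gamma(\cK)<\gamma'<\beta$. By the
definition of $\gamma$,
\[
 [\nabla u]_{2;Q(h,\theta)}\le c\,\theta^{-\gamma'},\qquad
 h\in\Sigma,\ |h|\le1,\ \theta\le1 .
\]
For $\theta=2^{-n}$, $n\ge1$, let
$P_\theta=Q_{1/2}\cap\{\theta/2<\varrho\le\theta\}$. Consider the dyadic
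subcubes $Q$ of $Q_1$ of radius $r_0\theta/4$ which meet $P_\theta$. For each of
them \eqref{e-rh} holds, and $KQ\subseteq Q(h,2\theta)$ for some $h$ as above.
Therefore $\|1_Q\nabla u\|_{s,q}\le c\,\theta^{d/q+2/s-\gamma'}$. These cubes
occupy at most $c\,\theta^{\tau-2}$ time intervals, with at most
$c\,\theta^{k-d}$ cubes over each interval. We use the triangle inequality in
$L^{s/q}$ on each interval and then sum the $s$-th powers. This gives
\[
 \|1_{P_\theta}\nabla u\|_{s,q}\le
 c\,\theta^{(\tau-2)/s}\,\theta^{(k-d)/q}\,\theta^{d/q+2/s-\gamma'}
 =c\,\theta^{\beta-\gamma'} .
\]
The sum over $n$ converges, and $\Sigma$ is a null set.
\end{proof}

The third step introduces the right hand side. The second estimate below will
be used in Section~\ref{s-quasi}.

\begin{proposition}\label{p-inhom}
Let $(q,s)$ be admissible and $|J|\le3$. Then the solution of
\eqref{e-problem} satisfies
$\|\nabla u\|_{s,q}\le c(\|F\|_{s,q}+\|f\|_{s,q})$. If $d\ge3$ and
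$d/q+2/s<1$, then also
\begin{equation}\label{e-quad}
 \|\nabla u\|_{s,q}\le c\bigl(\|F\|_{s,q}+\|f\|_{s/2,q/2}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Choose an admissible $(q_1,s_1)$ with \eqref{e-pairs}. We apply
Proposition~\ref{p-transfer} to $\cC$, to $Z=\R^{1+d}$ and to the pair
$(q_1,s_1)$. Its hypothesis holds by Proposition~\ref{p-cones} and the openness
of admissibility. Covering $2Q$ by smaller cubes, we find $r_0\le1/K$ such that
\begin{equation}\label{e-rh2}
 [\nabla v]_{s_1,q_1;2Q}\le c\,[\nabla v]_{2;KQ}
\end{equation}
for all cubes of radius $r\le r_0$ and all null solutions $v$ in $KQ$.

Extend the data by zero, continue $u$ as a solution beyond $T$, and let
$g=|\nabla u|$. For cubes of radius $r\le r_0$ put
\[
 \Phi(Q)=[F]_{2;KQ}+r[f]_{p;KQ},\qquad\Phi^*(z)=\sup_{Q\ni z}\Phi(Q).
\]
Fix a cube $Q^0$ of radius $r_0$ which meets $J\times\Omega$. For
$\alpha>E(Q^0)$ write $S_\alpha=S(Q^0,\alpha)$. Let $\epsilon\le1$, and let
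$Q\in\cS(Q^0,\alpha)$ satisfy $\Phi(Q)\le\epsilon\alpha$. Let $u_2$ solve
\eqref{e-problem} on the time interval of $KQ$, with data $1_{KQ}f$ and
$1_{KQ}F$. Since $(d+2)/p=(d+2)/2+1$, estimate \eqref{e-lions} gives
$[\nabla u_2]_{2;KQ}\le c\epsilon\alpha$. The difference $u_1=u-u_2$ is a null
solution in $KQ$. By \eqref{e-stop} and \eqref{e-rh2},
$[\nabla u_1]_{s_1,q_1;2Q}\le c\alpha$. So Lemma~\ref{l-level} applies to $Q$
at the level $c_0\alpha$. The remaining cubes of $\cS(Q^0,\alpha)$ lie in
$\{\Phi^*>\epsilon\alpha\}$. Altogether,
\[
 \nu(S_{c_0\Lambda\alpha})\le
 c\bigl(\Lambda^{-q_1}+\epsilon^{2q_1/s_1}\bigr)\nu(S_\alpha)
 +\nu(\{\Phi^*>\epsilon\alpha\}).
\]
Choose $\Lambda$ and then $\epsilon$ so that the factor in front of
$\nu(S_\alpha)$ is at most $\frac12(c_0\Lambda)^{-q}$. Multiply by
$\alpha^{q-1}$, integrate from $E(Q^0)$ up to a finite bound, absorb, and let
the bound tend to infinity. In view of \eqref{e-stop} this gives
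\[
 \int_{Q^0}g^q\dd\nu\le c\,E(Q^0)^q\nu(Q^0)+c\int(\Phi^*)^q\dd\nu .
\]
Boundedly many cubes $Q^0$ cover $J\times\Omega$, and $E(Q^0)$ is controlled by
\eqref{e-lions}. Moreover, $\Phi^*\le(\cM|F|^2)^{1/2}+(\cM|f|^p)^{1/p}$ with
$p<2<q$. The boundedness of $\cM$ and \eqref{e-dual} give the first estimate.

Under the additional hypotheses we have $2p<d<q\le s$. By H\"older's
inequality, $r^2[f]_{p;KQ}\le cr^{2-2d/q-4/s}\|f\|_{s/2,q/2}\le
c\|f\|_{s/2,q/2}$. Hence, on $Q$,
\[
 r[f]_{p;KQ}\le c\,\|f\|_{s/2,q/2}^{1/2}\,(\cM|f|^p)^{1/(2p)} .
\]
As $\cM$ is bounded on $L^{q/(2p)}(\nu)$, the last factor has norm at most
$c\|f\|^{1/2}_{s/2,q/2}$ in $L^q(\nu)$. This proves \eqref{e-quad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
ii)$\Rightarrow$i) follows from Proposition~\ref{p-inhom}, from
\eqref{e-lions}, and from the inequality
$\|v\|_{L^q}\le c(\|\nabla v\|_{L^q}+\|v\|_{L^2})$ on $\Omega$.
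ii)$\Rightarrow$iii) is contained in Proposition~\ref{p-cones}.

For the converse implications let $\cK\in\fK$ with $\gamma=\gamma(\cK)>0$. Then
$k\ge1$ by Remark~\ref{r-low}. We have to show $\gamma<\beta$. It is enough to
find a function $G$, of class $L^s(L^q)$ near the origin, such that
\begin{equation}\label{e-lower}
 [G]_{2;Q(h,\theta)}\ge\theta^{-\gamma}/c
 \quad\text{for all small $\theta$ and all small $h\in\Sigma$}.
\end{equation}
Indeed, let $h$ run through a grid in a small fixed part of $\Sigma$, such that
the cubes $Q(h,\theta)$ are disjoint and their union is a product
$I_\theta\times A_\theta$ with $|I_\theta|$ comparable to $\theta^\tau$ and
$|A_\theta|$ comparable to $\theta^k$. By \eqref{e-lower} and H\"older's
inequality,
$\|1_{I_\theta\times A_\theta}G\|_{s,q}\ge\theta^{\beta-\gamma}/c$. The left
hand side tends to zero with $\theta$ by dominated convergence. So
$\gamma<\beta$.

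If iii) holds, we take for $G$ the gradient of the singular solution from
Proposition~\ref{p-spec}~ii).

Assume i), and let $\cK$ be the limit of $\cC_j=\cC_{z_j,r_j}$. Take $\ell$
from Proposition~\ref{p-spec}. By density and dilation there is a null solution
$u_0$ for $\cK$ in $Q_4$ with $\ell(\nabla u_0)\ne0$. Let
$\eta\in C_c^\infty(Q_3)$ equal $1$ on $Q_2$. Then $\eta u_0$ solves
\eqref{e-problem} for $\cK$ on $\left]-9,9\right[$, with $L^2$ data that vanish
outside $Q_3\setminus Q_2$. Truncate these data at a large height, and call the
result $(f,F)$. By \eqref{e-lions}, the corresponding solution $u$ still
satisfies $\ell(\nabla u)\ne0$. It is a null solution in $Q_2$. Translations
are continuous in $L^2$, so $|\ell(\nabla u(\cdot+h))|\ge1/c$ for small
$h\in\Sigma$. The defining property of $\ell$ now gives \eqref{e-lower} for
$G=\nabla u$.

It remains to show $\|\nabla u\|_{s,q}<\infty$. Let $u_j$ solve
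\eqref{e-problem} for $\cC_j$ with the same bounded data. The function
$r_ju_j(\delta_{1/r_j}(\cdot-z_j))$ solves \eqref{e-problem} for $\cC$, with
data $f_j$, $F_j$ that vanish outside $Q(z_j,3r_j)$ and satisfy
$r_j|f_j|+|F_j|\le c$. Since $q'<d$, Sobolev's embedding gives
\[
 \|\varphi\|_{L^1(\Omega\cap B(x_j,3r_j))}\le c\,r_j^{1+d/q}\|\varphi\|_{H^{1,q'}} .
\]
So this right hand side has norm at most $c\,r_j^{d/q+2/s}$ in
$L^s((H^{1,q'})^*)$. By i) and Remark~\ref{r-mr}, the gradient of the solution
has the same bound in $L^s(L^q)$. Scaling back, $\|\nabla u_j\|_{s,q}\le c$. By
\eqref{e-lions}, Lemma~\ref{l-compact}~i) and uniqueness, $\nabla u_j$
converges weakly to $\nabla u$. This completes the proof.
\end{proof}

\subsection{Real scalar equations}
Here the De Giorgi--Nash--Moser theory removes most blow-ups from the
criterion.

\begin{lemma}\label{l-dgn}
If $m=1$ and $\mu$ is real, every singular solution satisfies $\Re\lambda>0$.
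\end{lemma}

\begin{proof}
Let $u$ be a real null solution for $\cK\in\fK$ in $Q_1$. By Caccioppoli's
inequality it suffices to show $|u-b|\le cr^\epsilon$ on $Q_r$ for small $r$,
with some $\epsilon>0$ and a constant $b$ which is zero if $D\ne\emptyset$.

If $\Omega\ne\R^d$, flatten it by Lemma~\ref{l-limit} and reflect evenly. We
obtain an equation $\omega(x)\partial_tv=\nabla\cdot\tilde\mu\nabla v$ outside
the reflected Dirichlet set, again called $D$. The density $\omega$ is bounded
from above and below. For such equations, subsolutions are locally bounded from
above and nonnegative supersolutions satisfy the weak Harnack inequality; see
\cite{Mo}, and \cite{SC} for the density. If $D=\emptyset$, the resulting
H\"older continuity is the claim.

Otherwise $0\in D$, and we use the classical boundary argument. The positive
part $v^+$ is a subsolution across $D$. To see this, test with
$\chi_\epsilon^2\varphi\,\Psi'(v)$, where $\varphi\ge0$ and $\Psi$ is a smooth
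convex approximation of the positive part with $\Psi(0)=\Psi'(0)=0$, and remove
$\chi_\epsilon$ as in Lemma~\ref{l-energy}. Let $A$ be a large constant,
$M=\sup_{Q_{Ar}}v^+$ and $W=M-v^+$. Consider the cylinders
\[
 P'=\left]-4r^2,-3r^2\right[\times B(0,Ar/4),\qquad
 P=\left]-5r^2,-2r^2\right[\times B(0,Ar/2).
\]
Testing the supersolution $W$ with $\eta^2W^{-1/2}$ gives
$\int_{P'}|\nabla W^{1/4}|^2\le cr^{-2}\int_PW^{1/2}$. (First increase $M$
slightly, so that $W$ is positive.) For the times in question, $D(t)$ comes
within distance $cr$ of the origin. So Lemma~\ref{l-hardy}~ii) applies to
$M^{1/4}-W^{1/4}$ and yields $M^{1/2}|P|\le c\int_PW^{1/2}$. By the weak Harnack
inequality, $W\ge M/c$ on $Q_r$, that is, $\sup_{Q_r}v^+\le(1-1/c)M$. Iterate
this, and do the same for $-v$.
\end{proof}

A stationary $\cK\in\fK$ with $k=2$ will be called an \emph{edge}.

\begin{corollary}\label{c-scalar}
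Let Assumption~\ref{a-main} hold, with $m=1$ and real $\mu$.
\begin{enumerate}
\item $\cC$ has maximal $L^q(H^{1,q})$ regularity for some $q>3$ if and only if
$\Re\lambda>1/3$ for all singular solutions of all edges.
\item There is $q>3$ such that $\cC$ has maximal $L^s(H^{1,q})$ regularity for
all $s\in\left[q,\infty\right[$ if and only if, in addition, the singular
solutions of transient $\cK\in\fK$ satisfy $\Re\lambda>1/3$ for $k=2$ and
$\Re\lambda>2/3$ for $k=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
i) By openness, the first statement means that $(3,3)$ is admissible. For
$k+\tau\ge3$ condition \eqref{e-cond} holds by Lemma~\ref{l-dgn}. By
Remark~\ref{r-low} only the edges remain.

ii) By Lemma~\ref{l-dgn} and Remark~\ref{r-low}, the stated conditions say that
$\gamma/k<1/3$ on $\fK$, the quotient being $0$ for $k=0$. They are necessary,
as one sees by letting $s\to\infty$ in \eqref{e-cond}. Conversely, $\gamma/k$
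is upper semicontinuous and attains its maximum. So $\gamma/k<1/q$ on $\fK$ for
some $q>3$.
\end{proof}

\section{Nonlinear parabolic equations}\label{s-quasi}

We now consider the strongly coupled system
\begin{equation}\label{e-quasi}
 \partial_tu-\nabla\cdot\mathcal G(z,u)\nabla u
 =\mathcal R(z,u,\nabla u)-\nabla\cdot\mathcal F(z,u),\qquad u(T_0)=0,
\end{equation}
with the moving mixed boundary conditions of \eqref{e-problem}.

\begin{assumption}\label{a-data}
The functions $\mathcal G$, $\mathcal F$, $\mathcal R$ are measurable in $z$.
One has $\mathcal G(\cdot,0)=\mu$, $\mathcal F(\cdot,0)\in L^s(L^q)$ and
$\mathcal R(\cdot,0,0)\in L^{s/2}(L^{q/2})$. For $|u|,|v|\le1$ and
$n=1+|\xi|+|\zeta|$,
\begin{align*}
 |\mathcal G(z,u)-\mathcal G(z,v)|+|\mathcal F(z,u)-\mathcal F(z,v)|&\le c|u-v|,\\
 |\mathcal R(z,u,\xi)-\mathcal R(z,v,\zeta)|&\le c\,n|\xi-\zeta|+c\,n^2|u-v| .
\end{align*}
\end{assumption}

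Lipschitz initial and Dirichlet values can be brought into this form by
subtraction. Let $\mathbb E(J)$ be the Banach space of all
$u\in C(\overline J\times\overline\Omega)$ with $u(T_0)=0$,
$\nabla u\in L^s(J;L^q)$ and $u(t)\in H^{1,q}_{D(t)}$ for almost all $t$. Its
norm is $\sup|u|+\|\nabla u\|_{s,q}$.

\begin{theorem}\label{t-quasi}
Let $d\ge3$, let Assumptions~\ref{a-main} and \ref{a-data} hold, and let
$(q,s)$ be admissible with $d/q+2/s<1$. If $T-T_0$ is small enough, then
\eqref{e-quasi} has exactly one solution in $\mathbb E(J)$. It is H\"older
continuous of order $1-d/q-2/s$ for the parabolic distance.
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{e-problem} with $|J|\le1$, and put
$N=\|F\|_{s,q}+\|f\|_{s/2,q/2}$. Continue $u$ beyond $T$ with vanishing data.
By \eqref{e-quad}, Lemma~\ref{l-poinc} and H\"older's inequality, the mean
oscillation of $u$ on $Q\cap(\R\times\Omega)$ is at most $cNr^{1-d/q-2/s}$ for
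all cubes $Q$ of small radius $r$ near $\overline J\times\overline\Omega$.
Campanato's theorem gives the H\"older continuity. As $u=0$ for $t\le T_0$, we
obtain $\|u\|_{\mathbb E(J)}\le cN$, with $c$ independent of $J$.

For $v\in\mathbb E(J)$ let $\mathcal Tv$ be the solution of \eqref{e-problem}
with
\[
 f=\mathcal R(\cdot,v,\nabla v),\qquad
 F=\mathcal F(\cdot,v)+(\mu-\mathcal G(\cdot,v))\nabla v .
\]
By Assumption~\ref{a-data} and H\"older's inequality, $\mathcal T$ has Lipschitz
constant at most $c(\epsilon+|J|^{1/s})$ on the ball of radius $\epsilon\le1$.
Further, $\|\mathcal T0\|_{\mathbb E(J)}\to0$ as $|J|\to0$. Choose $\epsilon$
and then $|J|$ so small that the Lipschitz constant is at most $1/2$ and
$\|\mathcal T0\|_{\mathbb E(J)}\le\epsilon/4$. Then $\mathcal T$ has exactly one
fixed point in the ball, and its norm is at most $\epsilon/2$. The same holds
on all shorter intervals $\left]T_0,T'\right[$.

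The norm of any other solution on $\left]T_0,T'\right[$ is continuous in $T'$
and starts at $0$. It is at most $\epsilon/2$ whenever it is at most
$\epsilon$. So this solution stays in the ball and equals the fixed point.
\end{proof}

\section{Examples}\label{s-ex}

We first show that tameness is satisfied by the usual descriptions of
heterostructures. Afterwards we evaluate the criterion in three situations.

\subsection{Geometric constellations}
Definition~\ref{d-tame} applies equally to a single bounded function on
$\R^{1+d}$. It also applies to a single set $D$ with the continuity property in
Definition~\ref{d-conf}~b), for which only (T2) is required. A configuration is
tame if $D$ and the entries of $\mu$ are.

\begin{proposition}\label{p-tame}
\begin{enumerate}
\item The tame functions form a closed subalgebra of $L^\infty$ which contains
the bounded, uniformly continuous functions. Finite unions of tame sets are
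tame.
\item Semialgebraic bounded functions and semialgebraic sets $D$ are tame. The
same holds for globally subanalytic data, and for data definable in any
o-minimal expansion of the real field.
\item Let $P(t)$ be convex bodies such that the Hausdorff distance of $P(t)$
and $P(t')$ is $o(|t-t'|^{1/2})$, uniformly. Then the function $1_{P(t)}(x)$
and the sets with sections $P(t)$ or $\partial P(t)$ are tame. All their
blow-ups are stationary.
\item Let $\Psi(t,x)=(t,\psi(t,x))$, where the $\psi(t,\cdot)$ are uniformly
bi-Lipschitz maps of $\R^d$, $\nabla_x\psi$ is uniformly continuous, and $\psi$
is Lipschitz in $t$. Then the pull-back by $\Psi$ preserves tameness.
\end{enumerate}
\end{proposition}

\begin{proof}
i) follows from the triangle inequality and
$\rho_{D\cup D'}=\min\{\rho_D,\rho_{D'}\}$.

ii) By cell decomposition \cite[Ch.~3]{vdD}, the members of a definable family
of real functions of one variable are piecewise monotone, with a uniformly
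bounded number of pieces. So a bounded definable $g$ has uniformly bounded
variation along all lines and along all curves $r\mapsto z+\delta_rz'$. The
bound along lines is inherited by the rescaled functions $g_{z,r}$, and gives
(T1) by the Kolmogorov--Riesz theorem. For $\theta_i\in[1/2,1]$ the intervals
$[\theta_ir_i,r_i]$ do not overlap. Thus the bound along the curves gives
$\sum_i\|g_{z,r_i}-g_{z,\theta_ir_i}\|_*\le c$, which implies (T2). For $D$ use
the functions $r\mapsto\min\{1,\dist(x+rx',D(t+r^2t'))/r\}$.

iii) As $r\to0$, the rescalings at $(t,x)$ differ uniformly little from those
of the frozen body $P=P(t)$. The function $1_P$ has variation at most $2$ on
each line. The signed distance $b$ to $\partial P$ is convex, so $b(x+rx')/r$
is a convex function of $1/r$. Hence its positive part and its modulus,
truncated at $1$, have variation at most $4$. Conclude as in ii).

iv) Let $r_j\to0$. Along a subsequence, the rescalings of $\Psi$ at $z_j$
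converge locally uniformly to a linear map $(t,x)\mapsto(t,Ax)$, and
$g_{\Psi(z_j),r_j}$ converges. Then $(g\circ\Psi)_{z_j,r_j}$ converges to the
composition of the two limits. This gives (T1). Since the linear map commutes
with the dilations, the defect of $(g\circ\Psi)_{z_j,r_j}$ tends to zero
whenever that of $g_{\Psi(z_j),r_j}$ does. This gives (T2). Sets are treated in
the same way.
\end{proof}

\subsection{Isotropic materials}
Here the condition on edges can be replaced by a bound on the contrast.

\begin{example}\label{ex-iso}
Let Assumption~\ref{a-main} hold with $m=1$, convex $\Omega$,
$D\subseteq\R\times\partial\Omega$, and a scalar coefficient $\mu=\sigma$ with
$1\le\sigma\le\Theta$. \emph{All edges satisfy $\Re\lambda>1/3$ if $\Theta<3$.
For pure Dirichlet or pure Neumann conditions, $\Theta<7+4\sqrt3$ suffices.}
This is independent of the number, shape and motion of the materials.

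The computation is the one behind the H\"older exponent of Piccinini and
Spagnolo \cite{PS}. The cross-section of an edge is the plane or a sector of
opening at most $\pi$. Up to a constant, a singular solution is
$r^\lambda U(\vartheta)$ with $-(\sigma U')'=\lambda^2\sigma U$. This problem is
selfadjoint, so $\lambda>0$. The function $y=\sigma U'/(\lambda U)$ satisfies
\[
 |y'|=\lambda(\sigma+y^2/\sigma)\le\lambda\max\{1+y^2,\ \Theta+y^2/\Theta\}.
\]
By integration, a zero of $U$ and a zero of $\sigma U'$ are at least
$\frac2\lambda\arctan\Theta^{-1/2}$ apart. There are at least four such
intervals on the circle, two in a sector with equal boundary conditions, and
one in a sector with different conditions. Hence
$\lambda\ge\frac4\pi\arctan\Theta^{-1/2}$ in the first two cases, and
$\lambda\ge\frac2\pi\arctan\Theta^{-1/2}$ in the third. This gives the two
thresholds. They are sharp, since equality is attained when $\sigma$ alternates
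between $1$ and $\Theta$ on quadrants.
\end{example}

\subsection{Changes of topology}
The last two examples have transient blow-ups.

\begin{example}[Birth, merging and pinching]
Let $\Omega\subseteq\R^3$ be bounded, convex and semialgebraic. Let the
Dirichlet part be a fixed semialgebraic subset of $\partial\Omega$ satisfying
Definition~\ref{d-conf}~b). Let $\psi(t,x)$ be a real polynomial without zeros
on $[0,1]\times\partial\Omega$. Assume that at each zero in $[0,1]\times\Omega$
with $\nabla_x\psi=0$ one has $0<t<1$, $\partial_t\psi\ne0$, and an invertible
Hessian $H=\nabla_x^2\psi$. Let $\mu$ equal two different real, symmetric,
positive definite matrices on $\{\psi>0\}$ and $\{\psi\le0\}$, and freeze it
outside $0\le t\le1$. \emph{Then there is $q>3$ such that maximal
$L^s(H^{1,q})$ regularity holds for all $s\ge q$, whatever the two matrices
are.} In particular, Theorem~\ref{t-quasi} applies at every initial time.

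Indeed, blow-ups at the boundary are stationary and convex, with constant
coefficients. After a linear change of variables, Example~\ref{ex-iso} with
$\Theta=1$ applies to them. Consider interior blow-ups. If
$|\psi(z_j)|/r_j^2+|\nabla_x\psi(z_j)|/r_j\to\infty$, the limit is constant or a
stationary plane interface. If this quantity is bounded, Taylor's formula shows
that the limiting interface is a translate of
$\{bt+\frac12Hx\cdot x=0\}$ with $b\neq0$. Then $k=3$. So
Corollary~\ref{c-scalar}~ii) applies.
\end{example}

\begin{example}[A collapsing layer]
Let $\Omega=\left]-1,1\right[^d$ and $D=\emptyset$. Let $\mu=\sigma$, where
$\sigma=1$ for $x_1^2<-t$ and $\sigma=\Theta$ elsewhere. The frozen operators
are laminates. By reflection and \cite{DK} they satisfy $H^{1,q}$ estimates for
every $q$, uniformly in $t$. \emph{Nevertheless, for each pair $2<q\le s$ with
$1/q+2/s<1$, maximal $L^s(H^{1,q})$ regularity fails if $\Theta$ is large.} For
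$q=s$ this is in line with Krylov's one-dimensional counterexamples \cite{Kr}.

The blow-up at the origin has $k=1$ and $\tau=2$. For $t<0$ the ansatz
$u=(-t)^{\lambda/2}U(y)$, $y=x_1/\sqrt{-t}$, leads to
\[
 -(\omega\sigma U')'=\tfrac\lambda2\,\omega U,\qquad
 \omega(y)=\exp\Bigl(-\int_0^y\frac{\xi\,\dd\xi}{2\sigma(\xi)}\Bigr),
\]
where now $\sigma=1$ on $\left]-1,1\right[$ and $\sigma=\Theta$ outside. This
problem has discrete spectrum in $L^2(\omega\,\dd y)$. The test function
$\operatorname{sign}(y)\min\{|y|,1\}$ shows that the first odd eigenfunction
has
\[
 0<\lambda\le2e^{1/4}/(\sqrt{\pi\Theta}-1).
\]
For $|y|>1$ it is a rescaled Hermite function, so $|U|\sim c|y|^\lambda$ and
$|U'|=O(|y|^{\lambda-1})$. Thus $u$ tends to a multiple of
$\operatorname{sign}(x_1)|x_1|^\lambda$ as $t\uparrow0$. Continue it by
$\partial_tu=\Theta\Delta u$ for $t>0$. Its gradient is homogeneous and bounded
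by $c(|x_1|+|t|^{1/2})^{\lambda-1}$, hence locally square integrable. So $u$ is
a singular solution, and it violates \eqref{e-cond} for large $\Theta$.
\end{example}

\section{Concluding Remarks}\label{s-rem}

\begin{remark}
Let the data be independent of time. Maximal $L^s(H^{1,q})$ regularity, applied
to $u(t)=(t-T_0)v$, shows that $-\nabla\cdot\mu\nabla$ with domain $H^{1,q}_D$
is closed in $H^{-1,q}_D$. By \cite{Do} its resolvent set is not empty. By
compactness and injectivity, $-\nabla\cdot\mu\nabla+1:H^{1,q}_D\to H^{-1,q}_D$
is then an isomorphism. So, for tame structures in $\R^3$, the edge condition
of Corollary~\ref{c-scalar}~i) implies \cite[Assumption~6.3]{HR}.
\end{remark}

\begin{remark}
Theorem~\ref{t-main} concerns $2<q\le s$, which is the range that matters for
quasilinear problems. The inequality $q\le s$ enters through \eqref{e-dual} and
through the triangle inequality in $L^{s/q}$. We do not determine the exact
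range for $s<q$.
\end{remark}

\begin{remark}
A general Lipschitz domain need not be tame, and the theorem makes no statement
about data which are not. We have also kept the Neumann boundary fixed, and the
uniform thickness in Definition~\ref{d-conf}~b) excludes Dirichlet contacts
which shrink to a point. No such restriction is imposed on the material
interfaces.
\end{remark}

\end{document}
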